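\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MT}{\mathcal{MD}(\lambda)}
\newcommand{\Fol}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}

\title[Rotation numbers and dilation tori]{Rotation numbers, piecewise affine circle homeomorphisms and dilation tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghazouani's theorem that almost every piecewise affine circle homeomorphism with two break points, and the vertical foliation of almost every dilation torus with two singularities, is Morse-Smale. It rests on the almost everywhere differentiability of monotone functions and on one distortion estimate. It also shows that \emph{every} triangulable dilation torus with two singularities is Morse-Smale in almost every direction.
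\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the typical behaviour, in the sense of Lebesgue measure, of piecewise affine homeomorphisms of the circle and of the foliations of the torus obtained by suspending them.

\vspace{2mm}

\noindent In a smooth family of smooth circle diffeomorphisms along which the rotation number varies, irrational rotation numbers occupy a set of parameters of positive measure, by work of Arnold and Herman \cite{Herman77}. Singularities can reverse this picture, as was found by \'Swi\k{a}tek \cite{Swiatek} for maps with a critical point and by Khanin and Vul \cite{KhaninVul} for maps with one break. For piecewise affine maps, and for the closely related \textit{dilation tori} (see Section \ref{tori}), the following is known.

\begin{theorem}[Ghazouani, \cite{Ghazouani}]
\label{main}
\leavevmode
\begin{enumerate}
\item In the four-dimensional family of piecewise affine circle homeomorphisms with two break points, the Morse-Smale maps have full Lebesgue measure.
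\item Let $\lambda>1$ and let $\MT$ be the moduli space of triangulable dilation tori with two singularities, of dilation factors $\lambda$ and $\lambda^{-1}$. The tori whose vertical foliation is Morse-Smale have full Lebesgue measure in $\MT$.
\end{enumerate}
\end{theorem}

\noindent The proof in \cite{Ghazouani} builds a measure on $\MT$ invariant under the Teichm\"uller flow, analyses how tori degenerate, shows that the cusp has finite volume and ends with a density point argument. We give a proof which needs none of these steps, nor any other form of renormalisation. It treats one-parameter families one at a time, and gives the two statements below, from which Theorem \ref{main} follows by Fubini's theorem.

\begin{theorem}
\label{circle}
Let $f$ be any piecewise affine circle homeomorphism with exactly two break points. Then $x\mapsto f(x)+t$ is Morse-Smale for almost every $t$.
\end{theorem}

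\begin{theorem}
\label{torus}
On any triangulable dilation torus with two singularities, the directional foliation is Morse-Smale in almost every direction.
\end{theorem}

\noindent Theorem \ref{torus} answers, for these tori, a question raised in \cite[Section 8]{Ghazouani}. For related results on tori with a boundary component we refer to \cite{BG,HW}. The argument consists of three observations.

\begin{itemize}
\item The rotation number is a monotone function of the parameter, so it has a finite derivative almost everywhere.
\item If the derivative is finite and the rotation number is irrational, the conjugacy $g$ with the rotation has $\log g'\in L^1$.
\item This is impossible when the two break points lie on distinct orbits, which they do for all but countably many parameters.
\end{itemize}

\noindent The second point is the one we contribute. The chain of intervals used to prove it appears in Matsumoto's proof \cite[Proposition 2.1]{Matsumoto} of a constant lower bound for difference quotients of the rotation number of smooth diffeomorphisms. Here each interval is measured relative to the arc that contains it, and this makes the derivative of the conjugacy appear. The third point is essentially Herman's theorem on the singularity of the invariant measure of a map with two breaks \cite[Chapter VI]{Herman79}. We reprove it in a few lines with the eigenfunction trick of Furstenberg, Keynes and Shapiro \cite{FKS} and Petersen \cite{Petersen}. The general idea of drawing regularity from the almost everywhere differentiability of a rotation number is familiar from Kotani theory, see \cite{AK}.

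\vspace{3mm}

\paragraph*{\bf Outline of the article}
Section \ref{prelim} fixes notation and lists the classical facts we use. Section \ref{derivative} contains the one estimate of the article. In Section \ref{twobreaks} we prove Theorem \ref{circle} and the first part of Theorem \ref{main}. Section \ref{tori} deals with tori by passing to a first return map.

\section{Piecewise affine circle homeomorphisms}
\label{prelim}

\noindent Homeomorphisms of $S^1=\R/\Z$ are assumed to preserve orientation. We write $F$ for a lift of $f$ to $\R$ and $\rho(F)=\lim_n F^n(0)/n$ for its rotation number. A piecewise affine $f$ has finitely many \textit{break points}, at which its slope jumps. We denote by $f'$ its right derivative and by $V$ the total variation of $\log f'$ on $S^1$.

\begin{defi}
The map $f$ is Morse-Smale if it has finitely many periodic orbits, each of which avoids the break points and has multiplier different from $1$, and every orbit converges to a periodic one both in the future and in the past.
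\end{defi}

\noindent We take the following classical facts for granted. For the first three, see \cite[Chapters II, V and VI]{Herman79}.

\begin{enumerate}
\item[(a)] (Poincar\'e) The number $\rho(F)$ is continuous and non-decreasing in $F$. If $\rho(F)<p/q$ with $q\geq1$, then $F^q(x)<x+p$ for all $x$. The map $f$ has a periodic point if and only if $\rho(F)$ is rational, and then all periodic points have the same period.

\item[(b)] (Denjoy) If $f$ is piecewise affine and $\alpha=\rho(F)$ is irrational, there is an increasing homeomorphism $g$ of $\R$ such that
$$ g(y+1)=g(y)+1 \quad\text{and}\quad F(g(y))=g(y+\alpha). $$
We call $g$ the \textit{conjugacy}. It is unique up to a translation of $y$.

\item[(c)] (Continued fractions) If $\alpha$ is irrational, there are integers $p$ and $q\geq 1$ with $\delta=p-q\alpha$ positive and arbitrarily small, such that $\mathrm{dist}(k\alpha,\Z)>\delta$ for $0<k<q$.

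\item[(d)] (Lebesgue) A non-decreasing function has a finite derivative almost everywhere, and this derivative is locally integrable.
\end{enumerate}

\section{The derivative of the rotation number}
\label{derivative}

\noindent In this section the number of break points is arbitrary.

\begin{lemma}
\label{key}
Let $f$ be piecewise affine with $\alpha=\rho(F)$ irrational, and let $g$ be the conjugacy. Assume that there is $K>0$ such that $\rho(F+t)<\alpha+Kt$ for all small $t>0$. Then
$$ \int_0^1\frac{dy}{g'(y)}\leq Ke^V. $$
In particular $\log g'$ is integrable on $[0,1]$.
\end{lemma}

\begin{proof}
Take $p,q,\delta$ as in (c) with $\delta$ small, and put
$$ t=\frac{\delta}{Kq},\qquad G=F+t. $$
Then $\rho(G)<\alpha+\delta/q=p/q$, hence $G^q(x)<x+p$ for all $x$. Fix $y\in\R$, set $x=g(y)$ and consider for $1\leq i\leq q$ the intervals
$$ I_i=\big[g(y+i\alpha),\,g(y+i\alpha+\delta)\big],\qquad J_i=\big[F(G^{i-1}(x)),\,G^i(x)\big]. $$
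We have $F(I_i)=I_{i+1}$ for $i<q$, $I_q=[F^q(x),x+p]$ and $|J_i|=t$. The images
$$ F^{q-i}(J_i)=\big[F^{q-i+1}(G^{i-1}(x)),\,F^{q-i}(G^i(x))\big] $$
lie end to end and fill $[F^q(x),G^q(x)]$, which is contained in $I_q$. In particular $J_i\subset I_i$.

By (c), the $I_i$ project to pairwise disjoint arcs of $S^1$. The chain rule then shows that $\log (F^{q-i})'$ varies by at most $V$ on $I_i$, so that
$$ \frac{t}{|I_i|}=\frac{|J_i|}{|I_i|}\leq e^V\,\frac{|F^{q-i}(J_i)|}{|I_q|}. $$
Summing over $i$ gives
$$ \sum_{i=1}^q\frac{t}{g(y+i\alpha+\delta)-g(y+i\alpha)}\leq e^V . $$
Now integrate over $y\in[0,1]$. By periodicity the $q$ terms have the same integral, and $qt=\delta/K$. Hence
$$ \int_0^1\frac{\delta}{g(y+\delta)-g(y)}\,dy\leq Ke^V. $$
We let $\delta$ tend to $0$ and apply Fatou's lemma. The last assertion follows from (d) and the inequality $|\log g'|\leq g'+1/g'$.
\end{proof}

\section{Maps with two break points}
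\label{twobreaks}

\subsection{The obstruction}

The return maps of dilation tori may have a third break point, which is the image of one of the other two. The next definition allows for this.

\begin{defi}
A piecewise affine homeomorphism $f$ is admissible if there are points $a,b\in S^1$ on distinct orbits such that $b$ is a break point and all other break points belong to $\{a,f(a)\}$.
\end{defi}

\begin{lemma}
\label{obstruction}
If $f$ is admissible and $\alpha=\rho(F)$ is irrational, then $\log g'$ is not integrable on $[0,1]$.
\end{lemma}

\begin{proof}
Normalise $g$ so that $g(0)=f(a)$ modulo $1$, and let $\beta\in(0,1)$ be such that $g(\beta)=b$ modulo $1$. Admissibility gives $\beta\notin\Z\alpha+\Z$. Suppose that $u=\log g'$ belongs to $L^1(S^1)$. Differentiating $g(y+\alpha)=F(g(y))$, we get almost everywhere
$$ u(y+\alpha)-u(y)=\log f'(g(y)). $$
The right-hand side is a step function on $S^1$ which jumps at $\beta$, and otherwise at most at $-\alpha$ and $0$. Write $\{y\}$ for the fractional part of $y$. The step function $\{y+\alpha\}-\{y\}$ jumps exactly at $-\alpha$ and $0$, so adding a suitable multiple of $\{y\}$ to $u$ removes the jump at $-\alpha$. We obtain $v\in L^1(S^1)$ such that $v(y+\alpha)-v(y)$ is a non-constant step function with jumps only at $0$ and $\beta$. Its mean is zero, so
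$$ v(y+\alpha)-v(y)=s\big(\mathbf{1}_{[0,\beta)}(y)-\beta\big)\qquad\text{for some } s\neq0. $$
The function $w=\exp(-2\pi i v/s)$ has modulus $1$ and satisfies $w(y+\alpha)=e^{2\pi i\beta}w(y)$. One of its Fourier coefficients, say the $k$-th, is non-zero, and this forces $e^{2\pi ik\alpha}=e^{2\pi i\beta}$. Thus $\beta\in\Z\alpha+\Z$, a contradiction.
\end{proof}

\begin{proposition}
\label{null}
Let $(F_t)$ be a family of lifts of piecewise affine homeomorphisms $f_t$, indexed by an interval. Assume that for some $c>0$ we have $F_{t+h}\geq F_t+ch$ whenever $h>0$. Then the set of $t$ such that $f_t$ is admissible and $\rho(F_t)$ is irrational has measure zero.
\end{proposition}

\begin{proof}
By (a) and (d), the function $t\mapsto\rho(F_t)$ has a finite derivative at almost every $t$. At such a point,
$$ \rho(F_t+ch)\leq\rho(F_{t+h})=\rho(F_t)+O(h)\qquad\text{as } h\to0^+. $$
If $\rho(F_t)$ is irrational, Lemma \ref{key} applies to $F_t$, and so $f_t$ is not admissible by Lemma \ref{obstruction}.
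\end{proof}

\subsection{Proof of the theorem for circle homeomorphisms}

\begin{proof}[Proof of Theorem \ref{circle}]
Let $a,b$ be the break points of $f$. They are also those of $f_t=f+t$, which we lift to $F_t=F+t$. For $n\geq1$ the function $t\mapsto F_t^n(x)$ is strictly increasing. So for all but countably many $t$, no forward iterate of $a$ or $b$ under $f_t$ lies in $\{a,b\}$. For these $t$ the map $f_t$ is admissible and has no periodic break point. By Proposition \ref{null}, for almost all of them $f_t$ has periodic points, of period $q$ say.

Fix such a $t$ and let $P$ be the set of fixed points of $f_t^q$. Near each point of $P$ the map $f_t^q$ is affine. If its slope there is $1$ the point is interior to $P$, and otherwise it is isolated in $P$. The points of the first kind thus form an open and closed subset of $S^1$. This subset does not contain $a$, so it is empty. Hence $P$ is finite and all multipliers differ from $1$. On each component of $S^1\setminus P$, the orbits of $f_t^q$ move monotonically from one end to the other, so $f_t$ is Morse-Smale.
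\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The family is parametrised by $(a,b,f(a),f(b))$, and replacing $f$ by $f+t$ adds $(0,0,t,t)$ to the parameter. The maps with irrational rotation number or with a periodic break point form a Borel set. We have just seen that all other maps are Morse-Smale, and that this set meets each line $\{f+t\}$ in a null set. By Fubini's theorem it has measure zero.
\end{proof}

\section{Dilation tori}
\label{tori}

\subsection{Directional foliations}

A \textit{triangulable dilation torus with two singularities} is a torus $T$ obtained by gluing Euclidean triangles along parallel sides by maps $z\mapsto\kappa z+z_0$ with $\kappa>0$. The vertices are required to project onto two points $p_1,p_2$, around which the gluing factors multiply to $\lambda$ and $\lambda^{-1}$, with $\lambda>1$.

By Euler's formula there are four triangles. The angles at $p_1$ and $p_2$ are positive multiples of $2\pi$ with sum $4\pi$, so both equal $2\pi$. Near $p_i$ the surface therefore looks like the lower and upper half-planes, glued by $x\mapsto x$ for $x\leq0$ and by $x\mapsto\lambda^{\pm1}x$ for $x\geq0$. The same description holds with any other direction in place of the horizontal one.

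In each direction exactly one ray enters $p_i$ and one leaves it. Joining them, we regard the straight lines in a given direction as an oriented topological foliation of $T$ without singular points, which depends continuously on the direction. It is \textit{Morse-Smale} if it has finitely many closed leaves, each attracting or repelling, and the $\alpha$- and $\omega$-limit sets of every leaf are among them.

A segment going from a given point to $p_1$ or $p_2$ is determined by the finite sequence of edges it crosses and the vertex it reaches, so there are countably many such segments. In particular only countably many directions contain a \textit{saddle connection}, that is, a segment with both ends in $\{p_1,p_2\}$.

\vspace{2mm}

\noindent We use the Poincar\'e-Bendixson theorem for oriented topological foliations without singular points, in the following form (see \cite[Chapter I]{HH}). No closed leaf bounds a disc, so cutting a torus along a closed leaf gives an annulus. On a compact annulus whose boundary circles are leaves or transversals, a half-leaf which is not closed and does not end on the boundary spirals towards a closed leaf.

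\begin{lemma}
\label{closedleaf}
A directional foliation of $T$ with a closed leaf and no saddle connection is Morse-Smale.
\end{lemma}

\begin{proof}
Closed leaves avoid $p_1$ and $p_2$, so the return map near each of them has the form $x\mapsto\kappa x$. The union $N$ of the closed leaves with $\kappa=1$ is open, and no leaf spirals towards one of them. A closed leaf with $\kappa\neq1$ is attracting or repelling, and its basin (in the future or in the past respectively) is an open set containing no other closed leaf.

Cut $T$ along a closed leaf. By the Poincar\'e-Bendixson theorem, each non-closed leaf spirals at both ends towards closed leaves. So $T\setminus N$ is the union of the basins, and is open. It contains $p_1$, hence $N$ is empty by connectedness. By compactness finitely many basins cover $T$, so there are finitely many closed leaves.
\end{proof}

\subsection{First return maps}

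Each triangle has two vertices projecting to the same point, so some edge $\ell$ is a loop, based at $p_1$ say. Rotate $T$ so that $\ell$ is horizontal, and identify $\ell$ affinely with $[0,1]/(0\sim1)=S^1$, from left to right. Since $\ell$ is a closed leaf of the horizontal foliation, it cuts $T$ into an annulus $A$. The foliation $\Fol_t$ directed by the vector $(t,1)$ enters $A$ through its bottom boundary and exits through its top boundary.

Let $U$ be the set of $t\in\R$ such that every leaf of $\Fol_t$ starting from the bottom reaches the top. It is open by compactness of $\ell$. For $t\in U$ the first return map $f_t$ to $\ell$ is a circle homeomorphism, and it depends continuously on $t$. It is affine away from the points $0$, $a=f_t^{-1}(0)$ and $b$, where $b$ is the point whose leaf meets $p_2$ before returning.

\begin{lemma}
\label{return}
\leavevmode
\begin{enumerate}
\item If $\Fol_t$ has no closed leaf and no saddle connection, then $t\in U$ and $f_t$ is admissible with irrational rotation number.
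\item On each compact interval of $U$, continuous lifts $F_t$ of $f_t$ satisfy $F_{t+h}\geq F_t+ch$ for some $c>0$ and all $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Poincar\'e-Bendixson theorem all leaves cross $A$, so $t\in U$. The map $f_t$ has no periodic point since there is no closed leaf. The points $p_1$ and $p_2$ are on different leaves, so $a$ and $b$ are on distinct orbits. Leaves starting on either side of $b$ pass on either side of $p_2$, so the two slopes of $f_t$ at $b$ have ratio $\lambda^{\pm1}\neq1$. The other break points lie in $\{a,0\}=\{a,f_t(a)\}$.

(2) Seen from $A$, the top boundary is straight, with angle $\pi$ at $p_1$. For some $\epsilon>0$, its parametrisation by $[0,1]\times\{0\}$ thus extends to an immersion of the rectangle $[-\epsilon,1+\epsilon]\times[-\epsilon,0]$ into $A$ which respects the dilation structure and avoids $p_2$ and the bottom boundary.

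Fix $x\in S^1\setminus\{0\}$. For all but countably many $t$, the segment of leaf from $x$ to $f_t(x)$ misses $p_1$ and $p_2$. Develop a neighbourhood of this segment in the plane so that the copy of $\ell$ on which it ends is $[0,1]\times\{0\}$. Its starting point is then some $(\xi,-H)$, and $f_{t'}(x)=\xi+t'H$ for $t'$ close to $t$. Followed backwards, the segment stays in the rectangle down to depth $\epsilon/(1+|t|)$. Therefore
$$ \partial_tF_t(x)=H\geq\frac{\epsilon}{1+|t|}. $$
On a compact interval, the continuous function $t\mapsto F_t(x)$ thus has derivative at least $c$ outside a countable set, with $c>0$ independent of $x$. The mean value inequality, which allows a countable exceptional set, gives the claim. It extends to $x=0$ by continuity.
\end{proof}

\subsection{Proof of the theorem for dilation tori}

\begin{proof}[Proof of Theorem \ref{torus}]
Opposite directions have the same leaves, so it is enough to consider the foliations $\Fol_t$. Discard the countably many $t$ for which there is a saddle connection. Since $U$ is a countable union of compact intervals, Lemma \ref{return} and Proposition \ref{null} show that $\Fol_t$ has a closed leaf for almost every remaining $t$. It is then Morse-Smale by Lemma \ref{closedleaf}.
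\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $B\subset\MT$ be the set of tori whose vertical foliation has a saddle connection, or has no attracting or repelling closed leaf avoiding $p_1$ and $p_2$. It is a Borel set: the first condition is a countable union of locally closed conditions on the triangles, and the second is closed because such a leaf survives small deformations. Tori outside $B$ have a Morse-Smale vertical foliation by Lemma \ref{closedleaf}.

The rotations $R_\theta$ act on $\MT$ by diffeomorphisms. We have shown that for every $T$, the set of $\theta$ with $R_\theta T\in B$ is null. By Fubini's theorem $R_\theta^{-1}B$ is null for almost every $\theta$, and hence so is $B$.
\end{proof}

\section{Further comments/open questions}

\paragraph*{\bf Smooth maps}
When $F$ is smoothly conjugate to an irrational rotation, a formula of Brunovsk\'y gives $\frac{d}{dt}\rho(F+t)|_{t=0}=\int_0^1dy/g'(y)$, see \cite[Section 4]{Matsumoto}. Lemma \ref{key} says that one half of this equality survives, up to the factor $e^V$, with no assumption on $g$ or on the arithmetic of $\alpha$.

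\vspace{3mm}

\paragraph*{\bf More break points}
It is conjectured in \cite{Ghazouani} that Theorem \ref{main}(1) holds for any number of break points. We do not prove this. Our argument uses the number of break points only in Lemma \ref{obstruction}, but the difficulty there is real: Teplinsky \cite{Teplinsky} has constructed a piecewise affine map with four break points on distinct orbits whose invariant measure is absolutely continuous. By Lemma \ref{key}, the conjecture for circle homeomorphisms is equivalent to a positive answer to the following question.

\begin{question}
Among piecewise affine circle homeomorphisms with $n\geq3$ break points, do those with irrational rotation number and $1/g'\in L^1$ form a set of measure zero?
\end{question}

\end{document}
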